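# Dimension theory of divisorial domains: Heinzer's question in dimension one, and Nagata rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinzer asked in 1968 whether the normalization of a divisorial domain is a Prüfer domain. Tran recently gave a two-dimensional counterexample. We prove that the answer is yes in dimension one, and we determine exactly when it is yes in every finite dimension. We also prove that the Krull and valuative dimensions of a divisorial domain always agree. Finally, we answer two questions of Gabelli, Houston and Picozza by constructing a local divisorial domain whose Nagata ring is not divisorial.

## 1. Introduction

Rings are commutative, and local rings need not be Noetherian. Let $D$ be a domain with fraction field $K$ and normalization $\overline D$. Fractional ideals are nonzero, and $(J:I)=\{z\in K: zI\subseteq J\}$.

A fractional ideal $J$ is *m-canonical* if $(J:(J:I))=I$ for every fractional ideal $I$. The domain $D$ is *divisorial* if $D$ itself is m-canonical, or equivalently if $D$ has only one star operation. The *valuative dimension* $\dim_v D$ is the supremum of the dimensions of the valuation overrings of $D$.

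### Previous results

Heinzer [H] asked whether $\overline D$ is Prüfer whenever $D$ is divisorial. His results give a positive answer when $D$ is integrally closed or Noetherian. An integrally closed domain is also Prüfer if it has an m-canonical ideal [HHP] or only finitely many star operations [HMP]. Bazzoni [B] characterized local divisorial domains through the lattice condition AB5\*.

Two counterexamples appeared in 2026.

* Tran, Vo and Nguyen [TVN] constructed a one-dimensional coherent local domain with non-Prüfer normalization. Kim [Ki] showed that all its nonzero *finitely generated* ideals are divisorial.
* Tran [T] constructed a *two-dimensional* divisorial domain with normalization $k[[x,y]]$.

Neither decides Heinzer's question in dimension one.

Gabelli, Houston and Picozza [GHP] studied *$w$-divisorial* domains, those in which every $w$-ideal is divisorial. Their main question (Question 3.1) is whether $D[X]$ is $w$-divisorial whenever $D$ is. They proved this for integrally closed domains and for Mori domains. They also asked (Question 3.9) whether the Nagata ring $D(X)=D[X]_{\mathfrak m[X]}$ of a local divisorial domain $(D,\mathfrak m)$ is divisorial. To my knowledge, both questions have remained open.

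### New results

In Theorems A and B, assume one of the following.

**(a)** $D$ has an m-canonical ideal. This includes all divisorial domains.

**(b)** $D$ has at most countably many star operations, and $|D|<\beth_\omega=\sup\{\aleph_0,2^{\aleph_0},2^{2^{\aleph_0}},\dots\}$.

**Theorem A.** *Let $V$ be a valuation overring of $D$ whose center $P$ has finite height. Then*
$$\dim V+\operatorname{trdeg}\big(\kappa(V)/\kappa(P)\big)\le \operatorname{ht}P,$$
*where $\kappa$ denotes the residue field. Consequently $\dim_vD=\dim D$, and $\dim D[X_1,\dots,X_s]=\dim D+s$ for all $s$.*

**Theorem B.** *The following are equivalent.*

1. *Every prime ideal of $D$ is minimal over a principal ideal.*
2. *$\overline D$ is Prüfer, and $D$ satisfies the ascending chain condition on prime ideals.*

*In particular, the normalization of every one-dimensional divisorial domain is Prüfer.*

Thus, in finite dimension, Heinzer's question has a positive answer exactly when condition 1 holds. By prime avoidance, this includes the case where each maximal ideal contains only finitely many primes. Tran's example has the least possible dimension. Kim's result shows that divisoriality of the finitely generated ideals is not enough for either theorem.

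I do not know whether the cardinality bound in (b) is needed. Theorem B does not decide whether $\overline D$ is Prüfer when $D$ has an infinite ascending chain of primes.

**Theorem C.** *Let $F$ be a field, $A=F[[x]]$ and $L=F((x))$. Then*
$$D=A+Ls^2+As^3+s^4L[[s]]$$
*is a local divisorial domain whose normalization is a valuation domain. The ring $D(X)$ is not divisorial, and $D[X]$ is not $w$-divisorial.*

### Method

We follow an idea of Spirito [S]. He treats star operations as closure operations on ring extensions, generated by the *principal operations* $I\mapsto(J:(J:I))$. Because these operations are defined by colons, they descend to quotient rings. Factoring out a conductor then turns questions about a domain into questions about submodules of an Artinian ring.

Section 5 applies this reduction directly to prove Theorem C.

For Theorems A and B there may be no nonzero conductor, and the zero-dimensional quotients need not be Artinian. In Section 2 we use principal operations to obtain a finiteness property that all quotients inherit. The main new step, in Section 3, is that this property forces suitable zero-dimensional quotients to have finite length for a *real-valued* length function. Such functions go back to Northcott and Reufel [NR]. The final count imitates the Hilbert–Samuel proof of Abhyankar's inequality [A] for Noetherian domains.

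## 2. A finiteness property

A family $(x_i)$ in a $D$-module is *irredundant* if $x_i\notin\sum_{j\ne i}Dx_j$ for every $i$. A module is *q.f.d.* (quotient finite-dimensional) if it contains no infinite irredundant family. This property passes to subquotients and to localizations.

A ring is q.f.d. if it is so as a module over itself. We call $D$ *locally q.f.d.* if $D_{\mathfrak m}$ is q.f.d. for every maximal ideal $\mathfrak m$. We shall prove Theorems A and B for all locally q.f.d. domains.

**Proposition 2.1.** *Under either (a) or (b), $D$ is locally q.f.d.*

*Proof.* Suppose that $x_1,x_2,\ldots\in D$ are irredundant over $D_{\mathfrak m}$. Put $k=D/\mathfrak m$, $I=\sum Dx_i$ and $I'=\mathfrak mI$. The $x_i$ give a $k$-basis of $I/I'$.

(a) This is the usual AB5\* argument; compare [B]. Let $J$ be m-canonical and write $N^*=(J:N)$. Put $I_n=I'+\sum_{i\ge n}Dx_i$. Let $H\subsetneq I$ be the preimage of the hyperplane of vectors with coordinate sum zero.

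We have $H+I_n=I$ for all $n$, so $H^*\cap I_n^*=I^*$. We also have $(\bigcup I_n^*)^*=\bigcap I_n=I'$, so $\bigcup I_n^*=I'^*\supseteq H^*$. Hence $H^*=I^*$ and $H=I$, a contradiction.

(b) For each fractional ideal $J$, the map
$$H\mapsto (D:(D:H))\cap(J:(J:H))$$
is a star operation fixing $J$. Choose a countable set $\mathcal J$ of fractional ideals that contains $D$ and represents all these operations. Then every fractional ideal $H$ satisfies
$$H=\bigcap_{J\in\mathcal J}(J:(J:H)).\tag{1}$$

Let $I'\subseteq I$ be any fractional ideals such that $I/I'$ is a $k$-vector space of infinite dimension $\mu$. We construct another such pair of dimension at least $2^\mu$.

There are $2^\mu$ linearly independent linear forms $f$ on $I/I'$. Let $H_f\subsetneq I$ be the preimage of $\ker f$. By (1), there are $J_f\in\mathcal J$ and $z_f\in K$ with $z_fH_f\subseteq J_f$ and $z_fI\not\subseteq J_f$. Since $2^\mu$ has uncountable cofinality, we may assume that all the $J_f$ are the same ideal $J$.

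Multiplication gives an embedding
$$(J:I')/(J:I)\hookrightarrow\operatorname{Hom}_D(I/I',K/J),$$
so the left side is a $k$-vector space. The image of $z_f$ has the form $y\mapsto f(y)e_f$, where $e_f\in K/J$ is nonzero and killed by $\mathfrak m$. These maps are linearly independent because the forms $f$ are. So the left side has dimension at least $2^\mu$.

Iterating from $\mu=\aleph_0$ gives $|D|=|K|\ge\beth_\omega$, a contradiction. ∎

**Lemma 2.2.** *Let $(D,\mathfrak m)$ be a local q.f.d. domain.*

1. *Every ideal has finitely many minimal primes.*
2. *If $\dim D=n<\infty$, then $\mathfrak m$ is the radical of an ideal generated by $n$ elements.*
3. *If $D$ satisfies the ascending chain condition on primes, then $\mathfrak m$ is the radical of a finitely generated ideal.*

*Proof.* These arguments are standard.

1. Let $R=D/\sqrt I$. The space of minimal primes of $R$ is Hausdorff. If it is infinite, it contains infinitely many pairwise disjoint nonempty basic open sets. This gives nonzero $x_i\in R$ with $x_ix_j=0$ for $i\ne j$. Since $R$ is reduced, this family is irredundant, a contradiction.

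2. Choose $c_i\in\mathfrak m$ successively outside the nonmaximal minimal primes of $(c_1,\dots,c_{i-1})$. By induction, every nonmaximal prime containing $c_1,\dots,c_i$ has height at least $i$. For $i=n$ there is no such prime.

3. Otherwise, choose a prime $P$ maximal with the property that $\sqrt{P+\mathfrak t}\neq\mathfrak m$ for every finitely generated ideal $\mathfrak t$. Pick $x\in\mathfrak m\setminus P$, and let $P_1,\dots,P_r$ be the minimal primes of $P+xD$. There are finitely generated ideals $\mathfrak t_i$ with $\sqrt{P_i+\mathfrak t_i}=\mathfrak m$. Then $P+xD+\sum\mathfrak t_i$ has radical $\mathfrak m$, a contradiction. ∎

## 3. The rank-one inequality

Throughout this section, $(D,\mathfrak m,k)$ is a local q.f.d. domain that is not a field. We fix a valuation $v:K\to\mathbb R\cup\{\infty\}$ that is nonnegative on $D$ and positive on $\mathfrak m$. Its residue field is $\kappa(v)$.

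**Theorem 3.1.** *If $\mathfrak m=\sqrt{(c_1,\dots,c_n)}$, then $\operatorname{trdeg}(\kappa(v)/k)\le n-1$.*

For an ideal $I$, put $v(I)=\inf_{x\in I}v(x)$. Put
$$D_{\ge\gamma}=\{x\in D:v(x)\ge\gamma\},\qquad U_\gamma=D/D_{\ge\gamma},$$
and define $D_{>\gamma}$ similarly. Every element of $\mathfrak m$ is nilpotent in $U_\gamma$. If $v(\mathfrak m)=0$, then the values of the nonzero elements of $D$ are dense in $[0,\infty)$.

### 3.1. A length function

For a $D$-module $M$, define two elements of $[0,\infty]$:
$$\rho(M)=\sup_{x\in M}v(\operatorname{ann}x),\qquad \lambda(M)=\sup\sum_{i=1}^r\rho(M_i/M_{i-1}).$$
The second supremum runs over all finite chains $0=M_0\subseteq\dots\subseteq M_r=M$.

Passing to a subquotient cannot increase $\rho$. Hence $\rho(M)=0$ implies $\lambda(M)=0$. We also have
$$\lambda(k)=v(\mathfrak m)<\infty,\qquad \lambda(U_\gamma)\ge\rho(U_\gamma)\ge\gamma .$$

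**Lemma 3.2.** *If $N\subseteq M$, then $\lambda(M)=\lambda(N)+\lambda(M/N)$.*

*Proof.* Concatenating chains gives $\ge$.

If $x\in M$, $ax\in N$ and $bax=0$, then $v(\operatorname{ann}x)\le v(a)+v(b)$. Taking infima over $b$ and then over $a$ gives $\rho(M)\le\rho(N)+\rho(M/N)$.

A chain in $M$ induces chains in $N$ and in $M/N$. Each of its factors is an extension of the two corresponding factors. Applying the inequality for $\rho$ to each factor gives $\le$. ∎

Call $M$ *critical* if $\lambda(M)=\infty$ and $M$ has no subquotient of the form $N\oplus k$ with $\lambda(N)=\infty$. A subquotient of a critical module is again critical if its $\lambda$ is infinite.

**Lemma 3.3.**

1. *Every q.f.d. module $M$ with $\lambda(M)=\infty$ has a critical subquotient.*
2. *If $M$ is critical, $N\subseteq M$ and $x\in M\setminus N$, then $\lambda((N+Dx)/Dx)<\infty$.*

*Proof.* 1. Suppose not. Starting from $M_0=M$ and $N_0=0$, we can choose inductively submodules
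$$N_{i-1}\subseteq N_i\subseteq M_i\subseteq M_{i-1}$$
and elements $x_i\in M_{i-1}\setminus M_i$ such that $\lambda(M_i/N_i)=\infty$ and $\mathfrak mx_i\subseteq N_i$.

Suppose that $\sum a_jx_j=0$ with some coefficient a unit, and let $i$ be the first such index. For $j<i$ we have $a_jx_j\in N_j\subseteq M_i$. For $j>i$ we have $x_j\in M_i$. Thus $x_i\in M_i$, which is false. So $(x_i)$ is an infinite irredundant family, a contradiction.

2. Since $D$ is local, $x\notin N+\mathfrak mx$. Therefore
$$(N+Dx)/\mathfrak mx\cong \big((N+\mathfrak mx)/\mathfrak mx\big)\oplus k .$$
The first summand has finite $\lambda$, and it maps onto $(N+Dx)/Dx$. ∎

**Proposition 3.4.** *For every $\gamma>0$, we have $\lambda(U_\gamma)<\infty$.*

*Proof.* **Step 1: $\lambda(U_\varepsilon)<\infty$ for some $\varepsilon>0$.**

If $v(\mathfrak m)>0$, take $\varepsilon=v(\mathfrak m)$, so that $U_\varepsilon=k$. Now let $v(\mathfrak m)=0$, and suppose that $\lambda(U_\varepsilon)=\infty$ for all $\varepsilon>0$.

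A module $M$ with $\rho(M)>0$ has a cyclic submodule mapping onto some $U_\varepsilon$. Consequently
$$\lambda(M)<\infty\ \Longrightarrow\ \rho(M)=0.\tag{2}$$
By Lemma 3.3, $U_1$ has a critical subquotient. That module has $\rho>0$, so it has a subquotient $U_\varepsilon$, which is again critical. Fix this $\varepsilon$.

We claim that for all ideals $D_{\ge\varepsilon}\subseteq I'\subseteq I$,
$$\rho(I/I')\le v(I')-v(I).\tag{3}$$
Put $\Delta=v(I')-v(I)$. Let $y\in I$ and $\eta>0$. Choose $x\in I'$ with $v(x)<v(I')+\eta$. By density, choose $a\in D$ with $\Delta+\eta<v(a)<\Delta+2\eta$. Then $v(ay)>v(x)$.

If $v(x)\ge\varepsilon$, then $ay\in I'$. If $v(x)<\varepsilon$, apply Lemma 3.3(2) to the submodule $D_{>v(x)}/D_{\ge\varepsilon}$ of $U_\varepsilon$ and the class of $x$. Together with (2), it gives
$$\rho\big((D_{>v(x)}+Dx)/(D_{\ge\varepsilon}+Dx)\big)=0 .$$
So there is $b\in D$ with $v(b)<\eta$ and $bay\in D_{\ge\varepsilon}+Dx\subseteq I'$.

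In both cases $v(\operatorname{ann}(y+I'))<\Delta+3\eta$. This proves (3).

Along any chain in $U_\varepsilon$, the bounds (3) telescope. Hence $\lambda(U_\varepsilon)\le v(D_{\ge\varepsilon})<\infty$, a contradiction.

**Step 2: if $\lambda(U_\varepsilon)<\infty$, then every q.f.d. module killed by $D_{\ge\varepsilon}$ has finite $\lambda$.**

Otherwise there is a critical such module $M$. Its cyclic submodules are quotients of $U_\varepsilon$, so they have finite $\lambda$. By Lemmas 3.2 and 3.3(2), every proper submodule of $M$ has finite $\lambda$.

Let $t\in\mathfrak m$. Since $t$ is nilpotent on $M\neq0$, the submodule $tM$ is proper, so $\lambda(tM)<\infty$. The kernel of $t$ on $M$ therefore has infinite $\lambda$, and must equal $M$. Thus $\mathfrak mM=0$.

Being q.f.d., $M$ is finite-dimensional over $k$. Hence $\lambda(M)<\infty$, a contradiction.

**Step 3.** Choose $r$ with $r\varepsilon\ge\gamma$. Then $U_\gamma$ is a quotient of $U_{r\varepsilon}$. The latter has a finite filtration with factors $D_{\ge i\varepsilon}/D_{\ge(i+1)\varepsilon}$, and Step 2 applies to each factor. ∎

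### 3.2. The upper bound

**Proposition 3.5.** *If $\mathfrak c=(c_1,\dots,c_n)$ has radical $\mathfrak m$, then $\lambda(U_\delta)=O(\delta^n)$ as $\delta\to\infty$.*

*Proof.* We first find a finitely generated ideal $\mathfrak t\subseteq\mathfrak m$ and a number $\gamma>0$ such that
$$D_{\ge\gamma}\subseteq\mathfrak t+D_{\ge\delta}\quad\text{for all }\delta.\tag{4}$$
Suppose there are none. Starting from $\gamma_1=1$, we can then choose inductively $z_i\in D_{\ge\gamma_i}$ and $\gamma_{i+1}>\gamma_i$ with
$$z_i\notin(z_1,\dots,z_{i-1})+D_{\ge\gamma_{i+1}}.$$
The family $(z_i)$ is irredundant, a contradiction. This proves (4).

Let $\mathfrak t$ have $g$ generators, and choose $r$ with $\mathfrak t^r\subseteq\mathfrak c$. Write $U=U_\delta$. By (4), $U/\mathfrak tU$ is a quotient of $U_\gamma$. Each $\mathfrak t^iU/\mathfrak t^{i+1}U$ is a quotient of a direct sum of $g^i$ copies of $U/\mathfrak tU$. Therefore
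$$\lambda(U/\mathfrak cU)\le C:=(1+g+\dots+g^{r-1})\,\lambda(U_\gamma).$$
The constant $C$ is independent of $\delta$, and it is finite by Proposition 3.4.

Since $\mathfrak c$ is finitely generated, $v(\mathfrak c)>0$. For $N=\lceil\delta/v(\mathfrak c)\rceil$ we have $\mathfrak c^NU=0$. Counting the monomials of degree less than $N$ in the $c_i$ gives
$$\lambda(U_\delta)\le C\binom{N+n-1}{n}=O(\delta^n).\qquad∎$$

### 3.3. The lower bound

For $\varepsilon>0$, let $F_\varepsilon\subseteq\kappa(v)$ be the field generated over $k$ by the residues of the fractions $b/a$ with $a,b\in D$ and $v(a)=v(b)<\varepsilon$.

**Lemma 3.6.** *For some $\varepsilon>0$, the field $F_\varepsilon$ is algebraic over $k$.*

*Proof.* Put $d(\gamma)=\dim_kD_{\ge\gamma}/D_{>\gamma}$. This is finite because $D$ is q.f.d. Multiplication by a nonzero $y\in D$ shows that $d(\gamma+v(y))\ge d(\gamma)$.

Suppose the lemma fails. For each $i\ge1$, choose $a_i,b_i\in D$ with $v(a_i)=v(b_i)<2^{-i}/i$ such that the residue of $b_i/a_i$ is transcendental over $k$. The $a_i$ are nonunits, so $v(\mathfrak m)=0$ and the values of $D$ are dense in $[0,\infty)$.

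The elements $a_i^{i-j}b_i^j$, for $0\le j\le i$, show that $d(v(a_i^i))>i$. Put $p_i=a_1a_2^2\cdots a_i^i$. Then $v(p_i)<1$, and
$$d(v(z))>i\quad\text{for every nonzero }z\in p_iD.\tag{5}$$

By density, we can choose inductively integers $i_1<i_2<\cdots$ and nonzero elements $x_j\in p_{i_j}D$ such that
$$v(x_1)>v(x_2)>\cdots>1,\qquad i_{j+1}\ge d(v(x_j)).$$

Suppose that $x_j\in\sum_{l\ne j}Dx_l$. The terms with $l<j$ have value greater than $v(x_j)$. So the sum $z$ of the terms with $l>j$ has value exactly $v(x_j)$. But $z\in p_{i_{j+1}}D$, so (5) gives $d(v(x_j))>i_{j+1}$, which is false.

Thus $(x_j)$ is an infinite irredundant family, a contradiction. ∎

*Proof of Theorem 3.1.* Take $\varepsilon$ as in Lemma 3.6. Suppose that $u_1,\dots,u_r\in K$ have value zero and that their residues are algebraically independent over $k$. These residues are then algebraically independent over $F_\varepsilon$.

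Choose $0\ne a\in D$ with $au_i\in D$ for all $i$ and $\alpha:=v(a)\ge\varepsilon$. For $N\ge0$ and a multi-index $e$ with $|e|\le N$, we have $a^Nu^e\in D_{\ge N\alpha}$. This gives a homomorphism
$$\bigoplus_{|e|\le N}U_\varepsilon\longrightarrow D_{\ge N\alpha}/D_{\ge N\alpha+\varepsilon},\qquad (y_e)\longmapsto\sum_e y_ea^Nu^e .$$

This map is injective. Indeed, represent a nonzero element by $(y_e)$ with $y_e\in D$, and let $y$ be an entry of least value. Then $v(y)<\varepsilon$. The residue of $\sum (y_e/y)u^e$ is a nonzero polynomial over $F_\varepsilon$ evaluated at the residues of the $u_i$, so it is nonzero. Hence $\sum y_ea^Nu^e$ has value $N\alpha+v(y)<N\alpha+\varepsilon$.

Since $\lambda(U_\varepsilon)\ge\varepsilon$ and $\alpha\geq\varepsilon$, it follows that
$$\lambda\big(D_{\ge N\alpha}/D_{\ge(N+1)\alpha}\big)\ge\varepsilon\binom{N+r}{r}.$$
Summing gives $\lambda(U_{(N+1)\alpha})\ge\varepsilon\binom{N+r+1}{r+1}$. Proposition 3.5 now forces $r+1\le n$. ∎

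## 4. Proofs of Theorems A and B

By Proposition 2.1, it suffices to treat locally q.f.d. domains. We use the following classical facts.

* **(F1)** Let $W$ be a valuation ring of a field $E$, and let $E_0\subseteq E$ be a subfield. Then $\operatorname{trdeg}(\kappa(W)/\kappa(W\cap E_0))\le\operatorname{trdeg}(E/E_0)$. If $E_0\subseteq W$, then $\dim W+\operatorname{trdeg}(\kappa(W)/E_0)\le\operatorname{trdeg}(E/E_0)$. See [Bo, Ch. VI, §10].
* **(F2)** For every domain $D$, we have $\dim D+s\le\dim D[X_1,\dots,X_s]\le\dim_vD+s$. See [G, §30].
* **(F3)** $\overline D$ is Prüfer if and only if each $u\in K$ is a root of a polynomial in $D[X]$ whose coefficients generate the unit ideal. See [GH].

**A reduction to rank one.** Let $(D,\mathfrak m,k)$ be a local q.f.d. domain with $0\ne\mathfrak m=\sqrt{(c_1,\dots,c_n)}$. Let $V$ be a valuation overring dominating $D$. Choose $c$ among the $c_i$ with $cV=(c_1,\dots,c_n)V$, and put
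$$Q=\sqrt{cV},\qquad Q_0=\bigcap_i c^iV,\qquad P_0=Q_0\cap D .$$
Then $Q_0\subsetneq Q$ are adjacent primes of $V$. Moreover $Q\cap D=\mathfrak m$ and $P_0\ne\mathfrak m$.

The ring $W=V_Q/Q_0V_Q$ is a rank-one valuation ring of $\kappa(Q_0)$ with residue field $\kappa(Q)$. Its restriction $W_0=W\cap\kappa(P_0)$ dominates $D/P_0$, which is a local q.f.d. domain and not a field. So $W_0$ has rank one, and Theorem 3.1 applies to $D/P_0$ and $W_0$.

*Proof of Theorem A.* We use induction on $h=\operatorname{ht}P$. If $h=0$, then $V=K$ and there is nothing to prove. Otherwise localize at $P$. By Lemma 2.2(2), the reduction above applies.

We have four inequalities:
$$\begin{aligned}
\dim(V/Q)+\operatorname{trdeg}(\kappa(V)/k)&\le\operatorname{trdeg}(\kappa(Q)/k),\\
\operatorname{trdeg}(\kappa(Q)/\kappa(W_0))&\le\operatorname{trdeg}(\kappa(Q_0)/\kappa(P_0)),\\
1+\operatorname{trdeg}(\kappa(W_0)/k)&\le\dim(D/P_0),\\
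\operatorname{ht}Q_0+\operatorname{trdeg}(\kappa(Q_0)/\kappa(P_0))&\le\operatorname{ht}P_0 .
\end{aligned}$$
The first two come from (F1). The third comes from Theorem 3.1 and Lemma 2.2(2), applied to $D/P_0$. The fourth is the induction hypothesis for $V_{Q_0}$.

Since $\dim V=\operatorname{ht}Q_0+1+\dim(V/Q)$, they combine to give
$$\dim V+\operatorname{trdeg}(\kappa(V)/k)\le\operatorname{ht}P_0+\dim(D/P_0)\le h.$$
Thus $\dim_vD\le\dim D$, and (F2) gives the remaining assertions. ∎

*Proof of Theorem B.* **1 ⇒ 2.** The union of an ascending chain of primes is a prime, so it is minimal over some $cD$. Some member of the chain contains $c$, and that member equals the union. This proves the chain condition.

Suppose that $\overline D$ is not Prüfer, and choose $u\in K$ violating the condition in (F3). Let $\mathfrak a\ne0$ be the ideal generated by the coefficients of all polynomials in $D[X]$ vanishing at $u$. It is a proper ideal, because finitely many such polynomials $f_i$ can be combined into one, $\sum X^{N_i}f_i$, without overlapping coefficients.

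Localize at a minimal prime of $\mathfrak a$. We may then assume that $(D,\mathfrak m,k)$ is local and that $\mathfrak m=\sqrt{\mathfrak a}=\sqrt{cD}$ for some $c$.

Since $\mathfrak a\subseteq\mathfrak m$, we have $D[u]/\mathfrak mD[u]\cong k[X]$. Let $V$ be a valuation overring dominating $D[u]_{\mathfrak mD[u]}$, and apply the reduction to rank one. The image of $u$ in $\kappa(V)$ is transcendental over $k$. Hence so is its image in $\kappa(Q)$.

On the other hand, $P_0\not\supseteq\mathfrak a$. So the image $u'$ of $u$ in $\kappa(Q_0)$ is algebraic over $\kappa(P_0)$. Apply (F1) to the restriction of $W$ to $\kappa(P_0)(u')$. It shows that the image of $u$ in $\kappa(Q)$ is algebraic over $\kappa(W_0)$. By Theorem 3.1 with $n=1$, the field $\kappa(W_0)$ is algebraic over $k$. This is a contradiction.

**2 ⇒ 1.** Localize at the given prime. We must show that $\mathfrak m$ is the radical of a principal ideal. By Lemma 2.2(3) and induction on the number of generators, it suffices to find, for nonzero $a,b\in\mathfrak m$, an element $c$ with $\sqrt{(a,b)}=\sqrt{cD}$.

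By (F3), $u=b/a$ is a root of some $f\in D[X]$ with nonzero reduction $\bar f\in k[X]$. Choose a monic $g\in D[X]$ of degree $e\ge1$ whose reduction is coprime to $\bar f$. Nakayama's lemma, applied to the finite $D$-module $D[X]/(f,g)$, gives $(f,g)=D[X]$.

Put $c=a^eg(u)\in(a,b)$, and let $P$ be a prime containing $c$. If $a\notin P$, then the image of $u$ in $\kappa(P)$ is a common root of $f$ and $g$, which is impossible. So $a\in P$. Since $c\equiv b^e \pmod{aD}$, also $b\in P$. Hence $\sqrt{cD}=\sqrt{(a,b)}$.

Finally, condition 1 always holds in dimension one, since a nonzero prime is then minimal over each of its nonzero elements. ∎

## 5. Nagata rings

Let $A$ be a discrete valuation ring (DVR) with uniformizer $\pi$ and fraction field $L$. Let $T$ be a DVR containing $L$, with uniformizer $s$, such that $T=L+sT$. Put
$$R(A,T)=A+Ls^2+As^3+s^4T .$$
This is a local domain. Its units are the elements whose image in $T/sT=L$ is a unit of $A$. Its normalization is the rank-two valuation domain $A+sT$, because the fourth power of every element of $sT$ lies in $R(A,T)$.

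**Proposition 5.1.** *The domain $D=R(A,T)$ is divisorial if and only if $A$ is complete.*

*Proof.* **Reduction modulo the conductor.** We carry out Spirito's reduction [S, §6] for the principal operation generated by $D$. Since $A\ne L$, the conductor $(D:T)$ is $s^4T$, and $(D:s^4T)=T$. Put
$$C=D/s^4T\ \subseteq\ B=T/s^4T=L[s]/(s^4).$$

Let $I$ be a fractional ideal of $D$. After dividing by an element of $I$ of least $s$-adic order, we may assume that $D\subseteq I\subseteq T$. Then $s^4T\subseteq(D:I)\subseteq D$, and so $(D:(D:I))\subseteq T$. Both colons can therefore be computed in $B$. It follows that $D$ is divisorial if and only if
$$(C:_B(C:_BM))=M\quad\text{for every $C$-module $M$ with }C\subseteq M\subseteq B.\tag{6}$$

Let $\tau:B\to L$ be the coefficient of $s^3$. The $L$-bilinear form $(y,z)\mapsto\tau(yz)$ is nondegenerate. For an $A$-submodule $M\subseteq B$, put
$$M^\perp=\{y\in B:\tau(yM)\subseteq A\}.$$
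An element $y=\sum y_is^i$ lies in $C^\perp$ exactly when $y_0,y_3\in A$ and $y_1=0$. Thus $C^\perp=C$. Hence $(C:_BM)=M^\perp$ for every $C$-submodule $M$, and (6) says that $M^{\perp\perp}=M$.

**Suppose that $A$ is complete.** A torsion-free module of finite rank over a complete DVR is the direct sum of a divisible module and a free module [Ka]. So every $A$-submodule of $B$ has the form
$$M=Le_1+\dots+Le_p+Ae_{p+1}+\dots+Ae_q$$
for some $L$-basis $e_1,\dots,e_4$ of $B$ and some $0\le p\le q\le4$. Computing with the dual basis gives $M^{\perp\perp}=M$.

**Suppose that $A$ is not complete.** Choose $\theta\in\widehat A\setminus A$. Since $L\cap\widehat A=A$, we have $\theta\notin L$. Put
$$M=\{\alpha+\beta s:\ \alpha,\beta\in L,\ \alpha+\beta\theta\in\widehat A\}+s^2B .$$
This is a $C$-module containing $C$. It is different from $B$, because $\pi^{-1}\notin M$.

Let $y=\sum y_is^i\in M^\perp$. Since $s^2B\subseteq M$, we have $y_0=y_1=0$. Choose $\theta_n\in A$ with $\theta-\theta_n\in\pi^n\widehat A$. Then $\pi^{-n}(s-\theta_n)\in M$, so $y_2-y_3\theta_n\in\pi^nA$ for every $n$.

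Passing to the limit gives $y_2=y_3\theta$. Since $\theta\notin L$, we get $y_2=y_3=0$. Thus $M^\perp=0$ and $M^{\perp\perp}=B\ne M$. ∎

**Lemma 5.2.** *If $D=R(A,T)$, then $D(X)=R(A(X),T(X))$.*

*Proof.* The ring $A(X)$ is a DVR with fraction field $L(X)$. The ring $T(X)=L(X)+sT(X)$ is a DVR with uniformizer $s$. So $R'=R(A(X),T(X))$ is defined.

Let $\mathfrak m$ be the maximal ideal of $D$, and put $S=D[X]\setminus\mathfrak m[X]$. The ring $R'$ contains $D[X]$, and every element of $S$ is a unit in $R'$. Hence $D(X)\subseteq R'$.

For the converse, let $h\in T[X]\setminus sT[X]$. After multiplying by an element of $L^\times$, write $h=h_0-sh_1$ with $h_0\in A[X]\setminus\pi A[X]$ and $h_1\in T[X]$. Then $h$ divides $h_0^4-s^4h_1^4\in S$ in $T[X]$. Thus $S^{-1}T[X]=T(X)$, and so $s^4T(X)\subseteq D(X)$.

The ring $D(X)$ also contains $A(X)$, $A(X)s^3$ and $A(X)\cdot Ls^2=L(X)s^2$. Hence $R'\subseteq D(X)$. ∎

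*Proof of Theorem C.* Here $D=R(A,L[[s]])$ with $A$ complete. So $D$ is divisorial by Proposition 5.1, and in particular it is $w$-divisorial.

The DVR $A(X)$ is not complete. Indeed, $Z^2-Z-\pi X$ has simple roots modulo $\pi$. But it has no root in $L(X)$: a root would be integral over $L[X]$, hence a polynomial, and comparing degrees rules this out. By Lemma 5.2 and Proposition 5.1, $D(X)$ is not divisorial.

By [GHP, Proposition 3.2], $D[X]$ is $w$-divisorial if and only if $D[X]_{N_v}$ is divisorial. Here $N_v$ is the set of polynomials whose content ideal has divisorial closure $D$. Since $D$ is local and divisorial, $D[X]_{N_v}=D(X)$. Therefore $D[X]$ is not $w$-divisorial. ∎

## References

[A] S. Abhyankar, *On the valuations centered in a local domain*, Amer. J. Math. 78 (1956), 321–348.

[B] S. Bazzoni, *Divisorial domains*, Forum Math. 12 (2000), 397–419.

[Bo] N. Bourbaki, *Commutative Algebra*, Chapters 1–7, Springer, 1989.

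[GHP] S. Gabelli, E. Houston and G. Picozza, *w-Divisoriality in polynomial rings*, arXiv:0807.3299.

[G] R. Gilmer, *Multiplicative Ideal Theory*, Marcel Dekker, 1972.

[GH] R. Gilmer and J. F. Hoffmann, *A characterization of Prüfer domains in terms of polynomials*, Pacific J. Math. 60 (1975), 81–85.

[H] W. Heinzer, *Integral domains in which each non-zero ideal is divisorial*, Mathematika 15 (1968), 164–170.

[HHP] W. Heinzer, J. Huckaba and I. Papick, *m-Canonical ideals in integral domains*, Comm. Algebra 26 (1998), 3021–3043.

[HMP] E. Houston, A. Mimouni and M. H. Park, *Integrally closed domains with only finitely many star operations*, Comm. Algebra 42 (2014).

[Ka] I. Kaplansky, *Modules over Dedekind rings and valuation rings*, Trans. Amer. Math. Soc. 72 (1952), 327–340.

[Ki] H. Kim, *Gorenstein Prüfer domains with non-Prüfer integral closure*, arXiv:2610.15444.

[NR] D. G. Northcott and M. Reufel, *A generalization of the concept of length*, Quart. J. Math. Oxford 16 (1965), 297–321.

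[S] D. Spirito, *Multiplicative closure operations on ring extensions*, arXiv preprint, October 2019.

[T] V.-H. Tran, *A divisorial domain with non-Prüfer normalization*, arXiv:2611.11357.

[TVN] V.-H. Tran, T. N. Vo and T. M. Nguyen, *A one-dimensional coherent domain with non-Prüfer integral closure*, arXiv:2609.21013.
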